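\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hypothesis}{Hypothesis}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Large-$N$ asymptotics of mean field models\\ with Coulomb repulsion, beyond convexity}
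\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the asymptotics to all orders of the partition function of $N$ particles with logarithmic repulsion and a smooth mean-field interaction, for any $\beta>0$, assuming only that the minimisers of the energy are off-critical. Analyticity, uniqueness of the minimiser and local strict convexity are not required. For analytic interactions we deduce the general form of the free energy, in which fractional powers of $N$ and a term $\ln\ln N$ can occur.
\end{abstract}

\section{Introduction}

This article studies the partition function of a one-dimensional log-gas with mean-field interactions, when the energy may have degenerate minimisers, several minimisers, or a continuum of them.

The basic examples are the $\beta$-ensembles, in which the particles feel only their mutual repulsion and an external potential. Their energy is strictly convex. After the central limit theorem of \cite{Jo98}, all-order expansions were proved in the one-cut regime \cite{APS01,EM03,BG13}. The multi-cut regime, where theta functions appear, was treated in \cite{Sh13,BG24}, and we refer to \cite{Gu19} for non-analytic potentials.

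Borot, Guionnet and Kozlowski \cite{BGK} extended the all-order expansion to $r$-body interactions. They assume that the interaction is analytic, that the energy has a unique minimiser, that its Hessian there is positive definite (local strict convexity), and that the minimiser is off-critical. Later work has dealt with complex potentials \cite{GKL24}, discrete ensembles \cite{BGG26}, temperatures depending on $N$ \cite{DLP26}, and smooth multi-trace statistics and formal matrix integrals \cite{CN26}. To our knowledge, none of these results allows a degenerate or non-isolated minimiser.

We remove the first three assumptions of \cite{BGK}, and we also allow $r=\infty$. The theta function expansion is false in this generality. What remains true is that the partition function agrees, to all orders, with a Laplace integral and a lattice sum whose dimensions do not depend on $N$. For weakly interacting variables without Coulomb repulsion, degenerate minimisers were studied in \cite{EN78,Bo87}, and those works are the model for the questions asked here.

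\subsection{The model}

\subsubsection{The unconstrained model}

Let $\beta>0$, and let $\sA\subset\R$ be a finite union of disjoint compact segments, none reduced to a point. An \emph{interaction} is a functional
\[
\Phi[\mu]=\sum_{r\ge0}\frac1{r!}\int_{\sA^r}T_r\,\dd\mu^{\otimes r}
\]
with real symmetric kernels $T_r$. It is \emph{smooth} if there is $R>1$ such that $\sum_rR^r\|T_r\|_{\mathcal C^k}/r!<\infty$ for every $k$. It is \emph{analytic} if the $T_r$ are holomorphic on $\Omega^r$ for one complex neighbourhood $\Omega$ of $\sA$, and $\sum_rR^r\sup_{\Omega^r}|T_r|/r!<\infty$ for some $R>1$. In a \emph{smooth family} of interactions, the $\mathcal C^k$ norms are taken jointly in the variables and the parameters. With $L_N=N^{-1}\sum_i\delta_{\lambda_i}$, we set
\begin{equation}\label{eq:Z}
Z_N[\Phi]=\int_{\sA^N}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\,e^{N^2\Phi[L_N]}\prod_{i=1}^N\dd\lambda_i .
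\end{equation}
The model of \cite{BGK} has a single non-zero $T_r$. Unbounded domains are allowed there, but they are reduced to compact ones up to an exponentially small error \cite[\S3.1]{BGK}, so we start from a compact domain.

\subsubsection{Fixed filling fractions}

Let $\sB$ be the disjoint union of \emph{blocks} $\sB_0,\dots,\sB_g$, each a finite union of segments, and let $n_0+\dots+n_g=N$. We denote by $Z_n[\Phi;\sB]$ the integral of the weight in \eqref{eq:Z} over $\prod_h\sB_h^{n_h}$. The filling fractions are $\eps_h=n_h/N$, and $\mathcal M^\eps(\sB)$ is the set of probability measures giving mass $\eps_h$ to each $\sB_h$. We view $n$ and $\eps$ as vectors in $\R^g$ by dropping the component $0$. The unconstrained model is the case of a single block. In both models, $\PP$ and $\EE$ refer to the normalised weight.

\subsubsection{Energy and off-criticality}

The derivatives of $\Phi$ are the kernels $\Phi^{(k)}[\mu](x)=\sum_{r\ge k}\frac{1}{(r-k)!}\int T_r(x,y)\,\dd\mu^{\otimes(r-k)}(y)$, where $x\in\sA^k$. The energy and the effective potential are
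\[
\cE[\mu]=-\frac\beta2\iint\ln|x-y|\,\dd\mu(x)\dd\mu(y)-\Phi[\mu],\qquad
U_\mu(x)=\beta\int\ln|x-y|\,\dd\mu(y)+\Phi^{(1)}[\mu](x).
\]
By lower semi-continuity, $\cE$ reaches its minimum $\cE_\star$ over probability measures on a non-empty compact set $\mathfrak M$.

\begin{defin}\label{def:off}
A minimiser $\mu$ is off-critical if the following conditions hold.
\begin{itemize}
\item Its support $\sS$ is a disjoint union of segments $\sS_h=[a_h^-,a_h^+]$, $0\le h\le g$. An edge is called hard if it belongs to $\partial\sA$, and soft otherwise.
\item Its density is $\prod_{a\ \mathrm{soft}}|x-a|^{1/2}\prod_{a\ \mathrm{hard}}|x-a|^{-1/2}$ times a smooth positive function on $\sS$.
\item $U_\mu$ is constant on $\sS$, and strictly smaller on $\sA\setminus\sS$.
\end{itemize}
\end{defin}

This combines the off-criticality and the control of large deviations assumed in \cite{BGK}. Our only standing assumption is the following.

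\begin{hypothesis}\label{hyp}
$\Phi$ is smooth, and every element of $\mathfrak M$ is off-critical.
\end{hypothesis}

We put $\Ent[\mu]=-\int\ln(\dd\mu/\dd x)\,\dd\mu$ and, as for $\beta$-ensembles \cite{BG24},
\begin{equation}\label{eq:Sgamma}
\begin{aligned}
\cS[\mu]&=\Big(1-\frac\beta2\Big)\Ent[\mu]+\frac\beta2\ln\frac{\pi\beta}{e}-\ln\Gamma\Big(1+\frac\beta2\Big),\\
\gamma&=\frac12+(\#\mathrm{soft}+3\,\#\mathrm{hard})\,\frac{\beta/2+2/\beta-3}{24}.
\end{aligned}
\end{equation}

\subsection{Motivation}

An attractive interaction can overcome the convexity of the Coulomb energy. Uniqueness then fails at first order transitions and in phases with a broken symmetry, and the Hessian degenerates at transitions of Curie--Weiss type. None of this requires a singularity in the equilibrium density. Multi-trace matrix models have long been predicted to show critical behaviour of their own \cite{DDSW90}, and symmetry breaking has been found in the multi-trace models of random non-commutative geometry \cite{DAG26}. A theory that includes such phase transitions has to do without convexity and uniqueness.

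\subsection{Main results}

For a given $d$, we write $m[\mu]=\big(\int x^j\dd\mu\big)_{1\le j\le d}\in\R^d$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. There exist $d\ge1$, $K>0$ and a finite set of indices $\alpha$ with the following properties. To each $\alpha$ are attached the numbers $g_\alpha,\gamma_\alpha$ of some minimiser, closed cubes $C_\alpha\subset\R^d$ and $I_\alpha\subset\R^{g_\alpha}$, and functions $(F_\alpha^{[k]})_{k\ge-2}$ which are smooth near $C_\alpha\times I_\alpha$. For every $M\ge0$,
\begin{equation}\label{eq:main}
Z_N[\Phi]=\big(1+O(N^{-M-1})\big)\sum_\alpha N^{\frac\beta2N+\gamma_\alpha+d}\sum_{n\in\Z^{g_\alpha}\cap NI_\alpha}\int_{C_\alpha}\exp\Big(\sum_{k=-2}^MN^{-k}F_\alpha^{[k]}(t,n/N)\Big)\dd t .
\end{equation}
The first two coefficients are expressed through a family of probability measures $\mu^\alpha_{t,\eps}$:
\begin{equation}\label{eq:first}
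F_\alpha^{[-2]}(t,\eps)=-\cE[\mu^\alpha_{t,\eps}]-\frac K2\big|m[\mu^\alpha_{t,\eps}]-t\big|^2,\qquad F_\alpha^{[-1]}(t,\eps)=\cS[\mu^\alpha_{t,\eps}].
\end{equation}
They are real-analytic if $\Phi$ is analytic. Each $F_\alpha^{[-2]}$ has maximum $-\cE_\star$ on $C_\alpha\times I_\alpha$, and $\mathfrak M$ is the set of measures $\mu^\alpha_{t,\eps}$ at which these maxima are reached.
\end{theorem}

In the non-degenerate case this gives the expansion of \cite[Theorem 1.1]{BGK}, now for smooth interactions between arbitrarily many bodies. Let $\Theta_c(v|\mathbf T)=\sum_{x\in c+\Z^g}e^{-x\cdot\mathbf Tx/2+v\cdot x}$.

\begin{cor}\label{cor:theta}
Assume Hypothesis~\ref{hyp} and $\mathfrak M=\{\mu_\star\}$. Assume also that
\[
\mathcal Q[\nu]=-\iint\big(\beta\ln|x-y|+\Phi^{(2)}[\mu_\star](x,y)\big)\dd\nu(x)\dd\nu(y)>0
\]
for all signed measures $\nu\ne0$ on $\sS$ with zero mass and finite energy. Let $\eps^\star_h=\mu_\star(\sS_h)$. There exist $v\in\R^g$, a positive definite matrix $\mathbf T$ and polynomials $P_k$, with $P_0$ a positive constant, such that for all $M$
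\[
Z_N[\Phi]=N^{\frac\beta2N+\gamma}e^{-N^2\cE_\star+N\cS[\mu_\star]}\Big\{\sum_{k=0}^MN^{-k}P_k(\nabla_v)\Theta_{-N\eps^\star}(v|\mathbf T)+O(N^{-M-1})\Big\}.
\]
\end{cor}

For analytic interactions, \eqref{eq:main} can be evaluated with no assumption on the Hessian or on the geometry of $\mathfrak M$.

\begin{theorem}\label{thm:an}
Assume Hypothesis~\ref{hyp} with $\Phi$ analytic. There exist an integer $q\ge1$ and a sum $B(N)=\sum_{j=1}^qb_jN^{j/q}$, with $b_q=\max_{\mathfrak M}\cS$, such that:
\begin{itemize}
\item[$(i)$] for some $\alpha$, some $\chi\in\gamma_\alpha+\mathbb Q$ and some integer $l_0\ge0$,
\[
\ln Z_N[\Phi]=-N^2\cE_\star+\frac\beta2N\ln N+B(N)+\chi\ln N+l_0\ln\ln N+O(1);
\]
\item[$(ii)$] if all minimisers have a connected support, there is a complete asymptotic expansion
\[
Z_N[\Phi]\sim N^{\frac\beta2N}e^{-N^2\cE_\star+B(N)}\sum_\alpha\sum_{j\ge0}\sum_{l=0}^dc_{\alpha,j,l}\,N^{\gamma_\alpha+d-j/q}(\ln N)^l ,
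\]
where the series begins with a positive multiple of $N^\chi(\ln N)^{l_0}$.
\end{itemize}
If $\beta=2$, then $b_j=0$ for $j<q$.
\end{theorem}

Both the fractional powers in $B$ and the term $\ln\ln N$ occur for polynomial interactions with a unique minimiser (\S\ref{sec:ex}). In \S\ref{sec:fluct} we show that, at the simplest degenerate minimiser, linear statistics have either non-Gaussian fluctuations of order $N^{1/2}$ or Gaussian fluctuations of order $N^{1/3}$. Critical minimisers are not treated here. In the degenerate multi-cut case, the $O(1)$ term in $(i)$ is described only through \eqref{eq:main}.

\subsection{Method and outline}

In Section~\ref{sec:conv} we show that a quadratic penalty on finitely many moments makes the energy strictly convex on the whole space of probability measures. A Gaussian integration then expresses $Z_N[\Phi]$ exactly as a positive mixture of partition functions of convex models. This is a variant of the Hubbard--Stratonovich transformation, used for Curie--Weiss models in \cite{EN78} and for decoupling cuts in \cite{Sh13}. Convexification by squares of linear statistics appears, at the level of the particle Hamiltonian, in \cite{BEY12}.

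We then need the expansion of convex models for non-analytic interactions, uniformly and smoothly in parameters. We prove it in Sections~\ref{sec:conc}--\ref{sec:fixed}. The plan is that of \cite{BG13,BG24,BGK}: concentration, Schwinger--Dyson equations, and interpolation to Selberg integrals. We work with real test functions as in \cite{BFG15,Gu19}, and invert the master operator by convexity and the Fredholm alternative as in \cite{BGK}. The main results are proved in Section~\ref{sec:free}. Appendix~\ref{app} treats Laplace integrals with a phase $-N^2f+Nf_1$.

\subsection{Notations and basic facts}

Constants $c,C>0$ may vary from line to line, and $N$ is always large. We write $\nu(f)=\int f\dd\nu$, and identify an absolutely continuous measure with its density. A signed measure has \emph{finite energy} if it is a difference of positive measures with finite logarithmic energy. On a finite union of segments, we put $\|\nu\|=\sup\{|\nu(f)|:\|f\|_{\mathcal C^1}\le1\}$.
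\begin{itemize}
\item If $\nu$ has finite energy and zero mass, then
\begin{equation}\label{eq:D}
\cD[\nu]:=-\iint\ln|x-y|\,\dd\nu(x)\dd\nu(y)=\int_0^\infty|\widehat\nu(k)|^2\frac{\dd k}k\ \ge\ c\|\nu\|^2 .
\end{equation}
The identity is classical. The inequality follows from Cauchy--Schwarz, after extending $f$ to a compactly supported $\mathcal C^1$ function.
\item Extending $f$ periodically and expanding it in Fourier series gives
\begin{equation}\label{eq:multi}
|(\nu_1\otimes\dots\otimes\nu_k)(f)|\le C_k\|f\|_{\mathcal C^{3k}}\prod_{i=1}^k\|\nu_i\| .
\end{equation}
\item Hence, if $\Phi$ is smooth and $\mu$, $\mu+\nu$ are probability measures,
\begin{equation}\label{eq:taylor}
\Phi[\mu+\nu]=\sum_{k=0}^M\frac1{k!}\nu^{\otimes k}\big(\Phi^{(k)}[\mu]\big)+O(\|\nu\|^{M+1}).
\end{equation}
\item Smooth functions on a union of segments are extended by a fixed continuous linear operator \cite{Se64}. This preserves smooth dependence on parameters.
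\end{itemize}

\section{Convexification of the energy}\label{sec:conv}

\begin{defin}
Let $\kappa>0$. The model $(\Phi,\sB)$ is $\kappa$-convex if
\[
\beta\cD[\nu]-\nu^{\otimes2}\big(\Phi^{(2)}[\mu]\big)\ge\kappa\cD[\nu]
\]
for every probability measure $\mu$ on $\sB$ and every $\nu$ of finite energy with zero mass on each block.
\end{defin}

We call $\mu\in\mathcal M^\eps(\sB)$ an \emph{equilibrium measure} if it has finite energy and, for each $h$, $U_\mu$ reaches its maximum over $\sB_h$ at all points of $\sB_h\cap\operatorname{supp}\mu$. In a $\kappa$-convex model, Taylor's formula at order two then gives
\begin{equation}\label{eq:coercive}
\cE[\mu']-\cE[\mu]\ge-\int U_\mu\,\dd(\mu'-\mu)+\frac\kappa2\cD[\mu'-\mu]\ge c\|\mu'-\mu\|^2
\end{equation}
for all $\mu'\in\mathcal M^\eps(\sB)$ of finite energy. In particular, $\mu$ is the unique minimiser on $\mathcal M^\eps(\sB)$.

\begin{lemma}\label{lem:conv}
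Let $\Phi$ be smooth. There exist $d\ge1$ and $K>0$ such that, for all $t\in\R^d$, the unconstrained model with interaction
\[
\Phi_t[\mu]=\Phi[\mu]-\frac K2\big|m[\mu]-t\big|^2
\]
is $(\beta/2)$-convex. Moreover,
\begin{equation}\label{eq:mixture}
Z_N[\Phi]=\Big(\frac{KN^2}{2\pi}\Big)^{d/2}\int_{\R^d}Z_N[\Phi_t]\,\dd t .
\end{equation}
\end{lemma}

\begin{proof}
As $\mu$ ranges over probability measures, the kernels $\Phi^{(2)}[\mu]$ are bounded in $\mathcal C^7(\sA^2)$, hence precompact in $\mathcal C^6(\sA^2)$. Given $\delta>0$, each of them is therefore within $\delta$, in $\mathcal C^6$ norm, of one of finitely many polynomials $P$. Let $d$ bound their degrees. If $\nu$ has zero mass, $\nu^{\otimes2}(P)$ is a quadratic form in $m[\nu]$. So \eqref{eq:D} and \eqref{eq:multi} give, for some $K$,
\[
\nu^{\otimes2}\big(\Phi^{(2)}[\mu]\big)\le C\delta\,\cD[\nu]+K|m[\nu]|^2 ,
\]
where $C$ does not depend on $\delta$. We choose $C\delta\le\beta/2$. Formula \eqref{eq:mixture} follows by performing the Gaussian integral over $t$.
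\end{proof}

\section{Concentration estimates}\label{sec:conc}

In this section we consider a model on $\sB$ with $\eps=n/N$, and a measure $\mu\in\mathcal M^\eps(\sB)$ such that
\begin{equation}\label{eq:L32}
\|\dd\mu/\dd x\|_{L^{3/2}}\le C_0,\qquad\min_h\eps_h\ge1/C_0 .
\end{equation}
We denote by $\mu_h$ its normalised restriction to $\sB_h$. By H\"older's inequality, $\mu_h$ has a bounded logarithmic potential and bounded entropy. All constants are uniform when $C_0$, $\kappa$ and the bounds on $\Phi$ are fixed.

\subsection{The empirical measure}

\begin{lemma}\label{lem:conc}
$(i)$ We have $Z_n[\Phi;\sB]\ge e^{-N^2\cE[\mu]-CN}$.

$(ii)$ For each configuration there is $\widetilde L\in\mathcal M^\eps(\sB)$ with $\|\widetilde L-L_N\|\le C/N$, such that the weight in \eqref{eq:Z} is at most $e^{-N^2\cE[\widetilde L]+CN\ln N}$.

$(iii)$ If the model is $\kappa$-convex and $\mu$ is its equilibrium measure, then $\PP[\|L_N-\mu\|\ge u]\le e^{CN\ln N-cN^2u^2}$ for all $u>0$.
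\end{lemma}

\begin{proof}
$(i)$ Apply Jensen's inequality with respect to the product measure $\bigotimes_h\mu_h^{\otimes n_h}$, whose entropy is $O(N)$. Under this measure, $\sum_{i\ne j}\ln|\lambda_i-\lambda_j|$ has mean $N^2\iint\ln|x-y|\dd\mu\dd\mu+O(N)$, and $L_N$ has mean $\mu$. The norm $\|L_N-\mu\|$ is controlled by the $L^2$ distance between distribution functions, so its square has mean $O(1/N)$. By \eqref{eq:taylor}, $\Phi[L_N]$ has mean $\Phi[\mu]+O(1/N)$, and the bound follows.

$(ii)$ We adapt the regularisation of \cite{MMS14} so that it stays in $\sB$. If a component $[a,b]$ of $\sB$ contains the particles $\lambda_1\le\dots\le\lambda_k$, put
\[
x_i=a+\Big(1-\frac2{N(b-a)}\Big)(\lambda_i-a)+\frac{2(i-1)}{N^2}.
\]
Define $\widetilde L$ by spreading the mass of $\lambda_i$ uniformly over $[x_i,x_i+N^{-2}]$. This interval lies in $[a,b]$, within $C/N$ of $\lambda_i$. The intervals attached to two different particles are at distance at least $(1-C/N)|\lambda_i-\lambda_j|$, and each self-interaction is $O(\ln N)$. Hence
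\[
\sum_{i\ne j}\ln|\lambda_i-\lambda_j|\le N^2\iint\ln|x-y|\,\dd\widetilde L(x)\dd\widetilde L(y)+CN\ln N .
\]
Finally, $|\Phi[L_N]-\Phi[\widetilde L]|\le C/N$.

$(iii)$ Combine $(i)$, $(ii)$ and \eqref{eq:coercive} with $\mu'=\widetilde L$.
\end{proof}

\subsection{Absence of outliers}

\begin{lemma}\label{lem:out}
Let $\delta>0$, and let $\mathsf F\subset\sB$ be a closed set such that $U_\mu\le\mu_h(U_\mu)-\delta$ on $\mathsf F\cap\sB_h$ for each $h$. There exist $u,c>0$, depending only on $\delta$ and the data above, such that
\[
\PP\big[\|L_N-\mu\|\le u\text{ and }\lambda_i\in\mathsf F\text{ for some }i\big]\le e^{-cN}.
\]
\end{lemma}

\begin{proof}
Consider a particle $\lambda_i$ of the block $\sB_h$, and condition on all the others. We may assume that some position of $\lambda_i$ gives an empirical measure $L^\circ$ with $\|L^\circ-\mu\|\le u$. By \eqref{eq:taylor}, the conditional density of $\lambda_i$ is proportional to $e^{NH(x)+O(1)}$, where
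\[
H(x)=\frac\beta N\sum_{j\ne i}\ln|x-\lambda_j|+\Phi^{(1)}[L^\circ](x).
\]
Let $\ln_\eta x=\frac12\ln(x^2+\eta^2)\ge\ln|x|$. By \eqref{eq:L32}, the convolutions of $\ln_\eta$ with $\mu$ and $\mu_h$ converge uniformly to their logarithmic potentials as $\eta\to0$. Since $\ln_\eta$ is smooth and $\Phi^{(1)}[L^\circ]=\Phi^{(1)}[\mu]+O(u)$, we obtain
\[
H\le U_\mu+o_\eta(1)+C_\eta(u+N^{-1}),\qquad|\mu_h(H)-\mu_h(U_\mu)|\le o_\eta(1)+C_\eta(u+N^{-1}).
\]
Choose $\eta$, and then $u$, so that both errors are at most $\delta/3$. Jensen's inequality gives $\int_{\sB_h}e^{NH}\dd x\ge ce^{N\mu_h(H)}$. The conditional probability of $\lambda_i\in\mathsf F$ is thus at most $Ce^{-N\delta/3}$, and we sum over $i$.
\end{proof}

\section{Schwinger--Dyson equations and asymptotics of moments}\label{sec:SD}

\subsection{Normal families}

Fix disjoint segments $\sS_h=[a_h^-,a_h^+]$ whose edges are labelled soft or hard. Let $\sJ_h\supseteq\sS_h$ be disjoint segments which extend $\sS_h$ beyond exactly its soft edges. They are the blocks of $\sJ=\bigcup_h\sJ_h$. Let $\varpi_h$ be the arcsine law of $\sS_h$, and $\varpi=\sum_h\varpi_h$. On $\sJ_h$, let $\sigma$ be the product of those factors among $x-a_h^-$ and $a_h^+-x$ that correspond to soft edges.

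\begin{defin}
A normal family, indexed by $z$ in a compact box, consists of a smooth family $\Phi_z$ on $\sJ$ and probability measures $\mu_z=\rho_z\sigma\varpi$, with $\rho_z(x)$ positive and smooth in $(z,x)$, such that uniformly in $z$:
\begin{itemize}
\item[\rm(N1)] the model $(\Phi_z,\sJ)$ is $\kappa$-convex;
\item[\rm(N2)] $U=U_{\mu_z}$ is constant on each $\sS_h$, and on $\sJ_h\setminus\sS_h$ it decreases away from $\sS_h$, with $|U'(x)|\ge c\operatorname{dist}(x,\sS_h)^{1/2}$.
\end{itemize}
\end{defin}

Then $\mu_z$ is an equilibrium measure and satisfies \eqref{eq:L32}. We often omit the index $z$.

\subsection{The master operator}

Parametrise $\sS_h$ affinely by $\cos\theta$. Let $H^s$ be the space of functions on $\sS$ whose coefficients in the bases $(\cos k\theta)_{k\ge0}$ satisfy $\sum_{h,k}(1+k)^{2s}|w_{h,k}|^2<\infty$. We have $\bigcap_sH^s=\mathcal C^\infty(\sS)$. Let $H_0^s$ be the subspace where all $w_{h,0}$ vanish, and $\dot H^s$ the quotient of $H^s$ by the locally constant functions. We define
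\begin{align*}
\cL w(x)&=\int\big(\beta\ln|x-y|+\Phi^{(2)}[\mu](x,y)\big)w(y)\,\dd\varpi(y),&&x\in\sS,\\
\Xi G(x)&=G(x)\,\partial_x\Phi^{(1)}[\mu](x)+\int\Big(\beta\frac{G(x)-G(y)}{x-y}+G(y)\,\partial_y\Phi^{(2)}[\mu](x,y)\Big)\dd\mu(y),&&x\in\sJ.
\end{align*}
The operator $\Xi$ preserves smoothness, jointly in $x$ and in parameters.

\begin{lemma}\label{lem:L}
Assume {\rm(N1)}, and that $U$ is locally constant on $\sS$.

$(i)$ For $s\ge1$, $\cL:H_0^s\to\dot H^{s+1}$ is an isomorphism, and its inverse is smooth in $z$.

$(ii)$ The relation $w_G\varpi=-(G\mu)'$ is a bijection between smooth functions $G$ on $\sS$ vanishing at the hard edges and functions $w_G\in\bigcap_sH_0^s$. It preserves smooth dependence on parameters, and $\Xi G=\cL w_G$ on $\sS$.
\end{lemma}

\begin{proof}
$(i)$ On $\sS_h$, the operator $w\mapsto\int\ln|x-y|w(y)\dd\varpi_h(y)$ sends $\cos k\theta$ to $-k^{-1}\cos k\theta$ for $k\ge1$. The rest of $\cL$ has a smooth kernel, so it is compact, and $\cL$ is Fredholm of index zero. If $w\in H^s_0$ and $\cL w$ is locally constant, integration against $\nu=w\varpi$ gives $\beta\cD[\nu]-\nu^{\otimes2}(\Phi^{(2)}[\mu])=0$. Thus $w=0$ by (N1). Finally, $\cL$ is smooth in $z$ for the operator norm, and so is its inverse.

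$(ii)$ The primitive of $\cos k\theta\cdot\varpi_h$ vanishing at the edges is $-\sin(k\theta)/(\pi k)$. The quotient $\sin k\theta/\sin\theta$ is a polynomial in $x$ whose $\mathcal C^j$ norms grow polynomially in $k$. So, as $w$ ranges over $\bigcap_sH_0^s$, the primitives of $w\varpi$ are exactly the smooth multiples of $\sqrt{(x-a_h^-)(a_h^+-x)}$ on each $\sS_h$. These are also exactly the densities $G\mu$, and this proves the first claims. Integration by parts gives, inside $\sS$,
\[
\cL w_G(x)=-\beta\,\mathrm{p.v.}\!\int\frac{G(y)\dd\mu(y)}{x-y}+\int G(y)\,\partial_y\Phi^{(2)}[\mu](x,y)\,\dd\mu(y)=\Xi G(x)-G(x)U'(x),
\]
and $U'=0$ there.
\end{proof}

\begin{lemma}\label{lem:Xi}
In a normal family, let $f\in\mathcal C^\infty(\sJ)$ depend smoothly on $z$ and on further parameters. There is a function $G$ with the same regularity, vanishing on $\partial\sJ$, such that $f-\Xi G$ is constant on a fixed neighbourhood of each $\sS_h$ in $\sJ_h$.
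\end{lemma}

\begin{proof}
Lemma~\ref{lem:L} gives a solution $G_0$ on $\sS$, which we extend to $\sJ$. Then $f-\Xi G_0$ is the sum of a locally constant function and a smooth function $e$ vanishing on $\sS$. All derivatives of $e$, in $x$ and in the parameters, vanish to infinite order at the soft edges. By (N2), all derivatives of $1/U'$ on $\sJ\setminus\sS$ are bounded by negative powers of $\operatorname{dist}(x,\sS)$. The function $G_1$ equal to $e/U'$ on $\sJ\setminus\sS$ and to $0$ on $\sS$ is therefore smooth.

On functions vanishing on $\sS$, $\Xi$ acts as multiplication by $U'$. So $\Xi G_1=e$. For the same reason we can take $G=\zeta\cdot(G_0+G_1)$, where $\zeta$ is a fixed cutoff equal to $1$ near $\sS$ and to $0$ near $\partial\sJ\setminus\sS$.
\end{proof}

\subsection{Expansion of the moments}

\begin{prop}\label{prop:mom}
Consider a normal family, and let $f\in\mathcal C^\infty(\sJ^k)$ depend smoothly on $z$. Put $X=N(L_N-\mu_z)$. There are smooth functions $c_j(z)$ such that, for every $M$,
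\[
\EE\big[X^{\otimes k}(f)\big]=\sum_{j=0}^MN^{-j}c_j(z)+O(N^{-M-1}),
\]
uniformly over those $z$ for which the $n_h=N\mu_z(\sS_h)$ are integers. For $k=1$, we have $c_0=-(1-\beta/2)\mu(G')$, with $G$ given by Lemma~\ref{lem:Xi}.
\end{prop}

\begin{proof}
Lemma~\ref{lem:conc} gives $\EE\|X\|^k\le C_k(N\ln N)^{k/2}\le C_k'N^{2k/3}$. Call a quantity $N^{-j}\EE[X^{\otimes k}(f)]$, with $f$ a smooth family independent of $N$, a \emph{term of type} $(j,k)$, and give it the \emph{weight} $j-2k/3$. By \eqref{eq:multi}, a term of weight $w$ is $O(N^{-w})$.

Let $k\ge1$. Apply Lemma~\ref{lem:Xi} in the first variable of $f$, and call $\psi(x,y_2,\dots,y_k)$ the solution. Since $X$ has zero mass on each block, $X^{\otimes k}(f-\Xi\psi)$ vanishes unless a particle leaves a fixed neighbourhood of $\sS$. By Lemmas~\ref{lem:conc} and~\ref{lem:out}, its expectation is $O(e^{-cN})$. Define
\[
G(x)=\int\psi(x,y)\prod_{j=2}^k\dd X(y_j),\qquad G^\sharp(x)=\sum_{j=2}^k\int\partial_{y_j}\psi(x,y)\big|_{y_j=x}\prod_{j'\ne j}\dd X(y_{j'}),
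\]
\[
\Lambda_G[L]=\frac\beta2\iint\frac{G(x)-G(y)}{x-y}\dd L(x)\dd L(y)+\int G(x)\,\partial_x\Phi^{(1)}[L](x)\,\dd L(x).
\]
If $p_N$ is the density of $\PP$, the integral of $\sum_i\partial_{\lambda_i}\big(G(\lambda_i)p_N\big)$ is zero, because $G$ vanishes on $\partial\sJ$. This is the Schwinger--Dyson equation
\begin{equation}\label{eq:SD}
\EE\Big[N\Lambda_G[L_N]+\int\big((1-\beta/2)G'+G^\sharp\big)\dd L_N\Big]=0 .
\end{equation}
For any fixed $G$ vanishing on $\partial\sJ$, the derivative of $\cE[(\mathrm{id}+sG)_*\mu]$ at $s=0$ is $-\Lambda_G[\mu]$. As $\mu$ is a minimiser, $\Lambda_G[\mu]=0$. Moreover, $\Lambda_G$ is a smooth interaction, linear in $G$, and $\Lambda_G^{(1)}[\mu]=\Xi G$. Hence, for every $M'$,
\[
N\Lambda_G[L_N]=X^{\otimes k}(\Xi\psi)+\sum_{l=1}^{M'}N^{-l}X^{\otimes(k+l)}(\psi_l)+O\big(N^{-M'-1}\|X\|^{k+M'+1}\big),
\]
with smooth families $\psi_l$. Insert this and $L_N=\mu+X/N$ in \eqref{eq:SD}. Up to an error of arbitrarily high order in $1/N$, $\EE[X^{\otimes k}(f)]$ becomes a finite sum of terms of types
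\[
(0,k-1),\quad(1,k),\quad(0,k-2),\quad(1,k-1),\quad(l,k+l)\ \text{ with }l\ge1 .
\]
The third and fourth types are absent if $k=1$. In each case the weight has increased by at least $1/3$.

We repeat the substitution in every term of type $(j,k')$ with $k'\ge1$. After finitely many rounds, all such terms have weight at least $M+1$. The others have type $(j,0)$, that is, they are $N^{-j}$ times a smooth function of $z$. This proves the expansion. In particular all moments are bounded, and the formula for $c_0$ follows from \eqref{eq:SD} with $k=1$.
\end{proof}

\section{Partition function at fixed filling fractions}\label{sec:fixed}

\begin{hypothesis}\label{hyp:loc}
$(\Phi_p)$ is a smooth family of interactions on $\sA$, indexed by $p$ near $p_\star$ in a Euclidean space. The unconstrained models are $\kappa$-convex, and the energy $\cE_{p_\star}$ has an off-critical minimiser $\mu_\star$.
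\end{hypothesis}

We use the notation of Section~\ref{sec:SD} for the support $\sS$ of $\mu_\star=\rho_\star\sigma\varpi$. Let $\eps^\star$ be its vector of masses and $\mathbf a^\star$ its vector of soft edges. For $\mathbf a$ near $\mathbf a^\star$, let $\ell_{\mathbf a}$ be the map which is affine on each $\sJ_h$, fixes the hard edges, and moves the soft edges to $\mathbf a$. We take $\sJ$ so small that $\ell_{\mathbf a}(\sJ)\subset\sA$. The interaction
\[
\widehat\Phi_{p,\mathbf a}[\nu]=\Phi_p[(\ell_{\mathbf a})_*\nu]+\frac\beta2\iint\ln\frac{\ell_{\mathbf a}(x)-\ell_{\mathbf a}(y)}{x-y}\,\dd\nu(x)\dd\nu(y)
\]
is a smooth family on $\sJ$, since the powers of $r$ produced by derivatives in $\mathbf a$ are absorbed by decreasing $R$. Its energy is $\cE_p[(\ell_{\mathbf a})_*\nu]$. By \eqref{eq:D} and \eqref{eq:multi}, $\cD[(\ell_{\mathbf a})_*\nu]=(1+O(|\mathbf a-\mathbf a^\star|))\cD[\nu]$. So this model is $(\kappa/2)$-convex for $\mathbf a$ near $\mathbf a^\star$.

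\subsection{Dependence of the equilibrium measure on parameters}

\begin{lemma}\label{lem:IFT}
Assume Hypothesis~\ref{hyp:loc}. For $z=(p,\eps)$ near $z_\star=(p_\star,\eps^\star)$, there exist $\mathbf a(z)$ and $\widehat\mu_z=\rho_z\sigma\varpi$, smooth in $z$ and equal to $\mathbf a^\star$ and $\mu_\star$ at $z_\star$, such that $\widehat\mu_z$ has masses $\eps$ and $(\widehat\Phi_{p,\mathbf a(z)},\widehat\mu_z)$ is a normal family when $\sJ$ is small enough.

Put $\mu_z=(\ell_{\mathbf a(z)})_*\widehat\mu_z$. If $\Phi_p$ is a polynomial in $p$ whose coefficients are analytic interactions, then $\cE_p[\mu_z]$ and $\Ent[\mu_z]$ are real-analytic in $z$.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Prescribed edges.} We look for $w\in H^3$ near $\rho_\star\sigma$ such that $w\varpi$ has masses $\eps$ and
\begin{equation}\label{eq:EL}
\beta\int\ln|x-y|\,w(y)\dd\varpi(y)+\widehat\Phi^{(1)}_{p,\mathbf a}[w\varpi](x)=0\quad\text{in }\dot H^4 .
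\end{equation}
The left-hand side is defined for signed $w$, because $w\varpi$ has total variation less than $R$. It is smooth in $(p,\mathbf a,w)$, and its derivative in $w$ at the base point is $\cL$. Lemma~\ref{lem:L} and the implicit function theorem give a smooth solution $w(z,\mathbf a)$. On $\sS_h$, equation \eqref{eq:EL} says that the logarithmic potential of $w\varpi_h$ is, up to a constant, a smooth function of $(x,z,\mathbf a)$. Inverting in the basis $\cos k\theta$ shows that $w$ is smooth in $(x,z,\mathbf a)$.

$\bullet$ \emph{Choice of the edges.} We now require $w$ to vanish at the soft edges of $\sS$. Differentiate \eqref{eq:EL} at the base point in a direction $\dot{\mathbf a}$, and let $G$ be the corresponding derivative of $\ell_{\mathbf a}$. It vanishes at the hard edges, and we get $\cL\dot w+\Xi G=0$ in $\dot H^4$. Lemma~\ref{lem:L} gives $\dot w\varpi=(G\mu_\star)'$. At a soft edge $a$, this means
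\[
\dot w(a)=\tfrac12\rho_\star(a)\sigma'(a)\,G(a),
\]
and $G(a)$ is the corresponding component of $\dot{\mathbf a}$. The Jacobian of our conditions with respect to $\mathbf a$ is thus diagonal and invertible. This defines $\mathbf a(z)$. The function $\rho_z=w(z,\mathbf a(z))/\sigma$ is smooth, and it is positive for $z$ near $z_\star$.

$\bullet$ \emph{Condition {\rm(N2)}.} Extend $\rho_z$ to $\sJ$. Subtracting $w(x)$ from $w(y)$ in the singular integral gives, on $\sJ_h$,
\[
U'(x)=\beta\rho_z(x)\sigma(x)\;\mathrm{p.v.}\!\int\frac{\dd\varpi_h(y)}{x-y}+e_z(x),
\]
with $e_z$ smooth. The integral vanishes inside $\sS_h$, so $e_z=0$ on $\sS_h$ and $e_z(x)=O(\operatorname{dist}(x,\sS_h))$. Outside $\sS_h$, the integral equals $\pm|(x-a_h^-)(x-a_h^+)|^{-1/2}$, with the sign $+$ on the right. There $\sigma$ is negative, with a simple zero at the edge. This gives (N2) for small $\sJ$.

$\bullet$ \emph{Analyticity.} Under the additional assumption, the left-hand side of \eqref{eq:EL} extends holomorphically to complex $(p,\mathbf a,w)$. So $\mathbf a(z)$ and $w\in H^3$ are analytic in $z$, and so is the energy. Since $H^3\subset\mathcal C^1(\sS)$, the maps $z\mapsto\rho_z$ and $z\mapsto\ln\rho_z$ are analytic with values in $\mathcal C^0(\sS)$. Therefore $\Ent[\widehat\mu_z]=-\int\rho_z\big(\ln\rho_z+\ln(\sigma\varpi)\big)\sigma\,\dd\varpi$ is analytic. Finally,
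\begin{equation}\label{eq:entshift}
\Ent[\mu_z]=\Ent[\widehat\mu_z]+\sum_h\eps_h\ln\ell_h',
\end{equation}
where $\ell_h'$ is the slope of $\ell_{\mathbf a(z)}$ on $\sJ_h$.
\end{proof}

\subsection{The reference models}

Let $\omega_h$ be the probability measure proportional to $\sigma\varpi_h$. Let $V_h$ be the polynomial equal to $-\beta\int\ln|x-y|\dd\omega_h(y)$ on $\sS_h$. The computation above, in which $e_z$ is now zero, shows that $(V_h,\omega_h)$ satisfies (N2).

Up to an affine change of variables and a constant factor, the $n$-particle ensemble with weight $e^{nV_h}$ is one of three classical ensembles. Put $b=\beta/2$ and $\Pi_n=\prod_{j=1}^n\frac{\Gamma(1+jb)}{\Gamma(1+b)}$. For the weights $e^{-nbx^2/2}$ on $\R$, $e^{-nbx}$ on $\R_+$ and $1$ on $[0,1]$, the Selberg integrals are respectively
\[
\frac{(2\pi)^{n/2}\,\Pi_n}{(nb)^{(n+bn(n-1))/2}},\qquad
\frac{\Pi_n\prod_{j=0}^{n-1}\Gamma(1+jb)}{(nb)^{n+bn(n-1)}},\qquad
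\Pi_n\prod_{j=0}^{n-1}\frac{\Gamma(1+jb)^2}{\Gamma(2+(n+j-1)b)} .
\]
The entropies of the three equilibrium measures are $\ln2\pi-\frac12$, $\ln2\pi-1$ and $\ln\frac\pi4$. In these ensembles, the probability of finding a particle at a fixed positive distance from the support is exponentially small \cite[\S2]{BG13}. The Stirling and Euler--Maclaurin formulae (see \cite[\S7]{BG24}) then give, for the partition function $Z^h_n$ restricted to $\sJ_h$,
\begin{equation}\label{eq:selberg}
\ln Z_n^h=-n^2\cE^h+\frac\beta2n\ln n+n\cS[\omega_h]+\gamma^h\ln n+\sum_{k=0}^Mc_{h,k}n^{-k}+O(n^{-M-1}).
\end{equation}
Here $\cE^h$ is the energy of $\omega_h$, and $\gamma^h$ is the exponent \eqref{eq:Sgamma} of the single cut $\sS_h$.

\subsection{Asymptotic expansion}

\begin{prop}\label{prop:fixed}
Assume Hypothesis~\ref{hyp:loc}. There are smooth functions $F^{[k]}$, with $F^{[-2]}(z)=-\cE_p[\mu_z]$ and $F^{[-1]}(z)=\cS[\mu_z]$, such that for every $M$, uniformly for $z=(p,n/N)$ in a fixed neighbourhood of $z_\star$,
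\[
\frac{N!}{\prod_hn_h!}\,Z_n\big[\Phi_p;\ell_{\mathbf a(z)}(\sJ)\big]=N^{\frac\beta2N+\gamma}\exp\Big(\sum_{k=-2}^MN^{-k}F^{[k]}(z)+O(N^{-M-1})\Big).
\]
\end{prop}

\begin{proof}
Write $\widehat\Phi=\widehat\Phi_{p,\mathbf a(z)}$. The change of variables $\ell_{\mathbf a(z)}$ gives
\begin{equation}\label{eq:jac}
Z_n\big[\Phi_p;\ell_{\mathbf a(z)}(\sJ)\big]=e^{N(1-\beta/2)\sum_h\eps_h\ln\ell'_h}\,Z_n[\widehat\Phi;\sJ].
\end{equation}
The smooth interaction $\Psi[\nu]=-\frac\beta2\sum_{h\ne h'}\iint_{\sJ_h\times\sJ_{h'}}\ln|x-y|\dd\nu\dd\nu$ cancels the repulsion between different blocks. Consider the three pairs
\begin{align*}
\Phi^0&=\widehat\Phi,&\mu^0&=\widehat\mu_z,\\
\Phi^1[\nu]&=\Psi[\nu]+\nu\big((\widehat\Phi-\Psi)^{(1)}[\widehat\mu_z]\big),&\mu^1&=\widehat\mu_z,\\
\Phi^2[\nu]&=\Psi[\nu]+\sum_h\eps_h\int_{\sJ_h}V_h\,\dd\nu,&\mu^2&=\sum_h\eps_h\omega_h ,
\end{align*}
and define $(\Phi^\tau,\mu^\tau)$ for $\tau\in[0,1]$ and $\tau\in[1,2]$ by linear interpolation.

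On each of the two intervals, this is a normal family in $(z,\tau)$. Indeed, for $\Phi^1$ and $\Phi^2$ the quadratic form in (N1) is $\beta\sum_h\cD[\nu|_{\sJ_h}]\ge\beta\cD[\nu]/(g+1)$, and (N1) is stable under convex combinations. The effective potential does not depend on $\tau\in[0,1]$ and is affine in $\tau\in[1,2]$, so (N2) holds too.

Denote $\partial_\tau$ by a dot. By \eqref{eq:taylor} and Proposition~\ref{prop:mom},
\begin{align*}
\partial_\tau\ln Z_n[\Phi^\tau;\sJ]&=N^2\,\EE\big[\dot\Phi^\tau[L_N]\big]\\
&=N^2\dot\Phi^\tau[\mu^\tau]-N(1-\beta/2)\mu^\tau(G')+\sum_{k=0}^MN^{-k}c_k(z,\tau)+O(N^{-M-1}),
\end{align*}
where the $c_k$ are smooth and $\Xi G-(\dot\Phi^\tau)^{(1)}[\mu^\tau]$ is locally constant on $\sS$. Since $\dot\mu^\tau$ has zero mass on each $\sS_h$, the first coefficient is $-\partial_\tau\big(\cE^\tau[\mu^\tau]\big)$. To identify the second, write $\dot\mu^\tau=\dot w\varpi$. Differentiating the effective potential shows that $\cL\dot w+(\dot\Phi^\tau)^{(1)}[\mu^\tau]$ is locally constant on $\sS$. Lemma~\ref{lem:L} gives $\dot\mu^\tau=(G\mu^\tau)'$, and two integrations by parts yield
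\[
\partial_\tau\Ent[\mu^\tau]=-\int(G\mu^\tau)'\ln\mu^\tau\,\dd x=\int G\,(\mu^\tau)'\,\dd x=-\mu^\tau(G').
\]
There are no boundary terms, because $G\mu^\tau$ vanishes at least like a square root at every edge.

We integrate over $\tau\in[0,2]$, and use $Z_n[\Phi^2;\sJ]=\prod_hZ^h_{n_h}$ together with \eqref{eq:selberg}. The multinomial coefficient is $N^{-g/2}e^{-N\sum_h\eps_h\ln\eps_h}$ times the exponential of an asymptotic series in $1/N$ with smooth coefficients. The result follows from \eqref{eq:entshift}, \eqref{eq:jac} and the identities
\[
\Ent[\mu^2]=\sum_h\eps_h\big(\Ent[\omega_h]-\ln\eps_h\big),\qquad\gamma=\sum_h\gamma^h-\frac g2 .
\]
\end{proof}

\section{Asymptotics in the unconstrained model}\label{sec:free}

\subsection{Convex models}

\begin{prop}\label{prop:free}
Assume Hypothesis~\ref{hyp:loc}. There exist a cube $I=\{|\eps-\eps^\star|_\infty\le\delta\}$ and a neighbourhood $\mathcal P$ of $p_\star$ such that, for every $M$ and uniformly in $p\in\mathcal P$,
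\[
Z_N[\Phi_p]=\big(1+O(N^{-M-1})\big)N^{\frac\beta2N+\gamma}\sum_{n\in\Z^g\cap NI}\exp\Big(\sum_{k=-2}^MN^{-k}F^{[k]}(p,n/N)\Big).
\]
Moreover, for $p\in\mathcal P$ and $\eps\in I$,
\begin{equation}\label{eq:rim}
|\eps-\eps^\star|_\infty\ge\delta/2\quad\Longrightarrow\quad-F^{[-2]}(p,\eps)\ge\cE_{p_\star}[\mu_\star]+c .
\end{equation}
\end{prop}

\begin{proof}
Choose $\mathcal P\times I$ so small that Proposition~\ref{prop:fixed} applies, that the sets $\ell_{\mathbf a(z)}(\sJ_h)$ stay in fixed disjoint segments, and that $\ell_{\mathbf a(z)}(\sJ)$ contains a fixed open neighbourhood $\mathsf O$ of $\sS$ in $\sA$. For $n\in NI$, let $\Omega_n$ be the event that $\ell_{\mathbf a(p,n/N)}(\sJ_h)$ contains exactly $n_h$ particles for each $h$. These events are disjoint, and Proposition~\ref{prop:fixed} computes $Z_N[\Phi_p]\,\PP[\Omega_n]$. It is enough to show that their union has probability $1-O(e^{-cN})$.

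By off-criticality, Lemma~\ref{lem:out} applies to $\Phi_p$, $\mu_\star$ and $\mathsf F=\sA\setminus\mathsf O$, uniformly for $p$ near $p_\star$. It provides some $u>0$. After decreasing $u$, every configuration in $\mathsf O^N$ with $\|L_N-\mu_\star\|\le u$ belongs to some $\Omega_n$. The law with parameter $p$ has density at most $e^{C|p-p_\star|N^2}$ with respect to the law with parameter $p_\star$. So Lemma~\ref{lem:conc} gives $\PP[\|L_N-\mu_\star\|>u]\le e^{-cN^2}$ if $\mathcal P$ is small enough. This proves the expansion.

At $p=p_\star$, \eqref{eq:rim} follows from \eqref{eq:coercive}. It extends to nearby $p$ by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $d$, $K$ and $\Phi_t$ from Lemma~\ref{lem:conv}, and let $\cE_t$ be the energy of $\Phi_t$. The function $e(t)=\min\cE_t$ is continuous. It satisfies $e(t)\ge\cE_\star$, with equality exactly on the compact set $m[\mathfrak M]$.

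Let $\mu_\star\in\mathfrak M$ and $t_\star=m[\mu_\star]$. Then $\mu_\star$ minimises $\cE_{t_\star}$, and its effective potential is the same for $\Phi_{t_\star}$ as for $\Phi$. So the family $(\Phi_t)$ satisfies Hypothesis~\ref{hyp:loc} at $t_\star$, and Proposition~\ref{prop:free} holds in an open neighbourhood $\mathcal P(t_\star)$. These neighbourhoods cover $m[\mathfrak M]$. Choose a cubic grid so fine that each of its closed cubes meeting $m[\mathfrak M]$ lies in one of them. These cubes are the $C_\alpha$. Each inherits $g_\alpha$, $\gamma_\alpha$, $I_\alpha$, $F^{[k]}_\alpha$ and $\mu^\alpha_{t,\eps}$ from a neighbourhood containing it. Their union is a neighbourhood of $m[\mathfrak M]$.

We claim that the complement of this union contributes $O(e^{-cN^2})Z_N[\Phi]$ to \eqref{eq:mixture}. For $|t|\ge2\sup_\mu|m[\mu]|$, we have $Z_N[\Phi_t]\le e^{-KN^2|t|^2/8}Z_N[\Phi]$. On the remaining bounded part of the complement, $e(t)\ge\cE_\star+c$, and Lemma~\ref{lem:conc} gives
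\[
Z_N[\Phi_t]\le e^{-N^2(\cE_\star+c)+CN\ln N},\qquad Z_N[\Phi]\ge e^{-N^2\cE_\star-CN}.
\]
This proves the claim. We now insert Proposition~\ref{prop:free} in the integral over each $C_\alpha$, and absorb $(K/2\pi)^{d/2}$ in $F^{[0]}_\alpha$. All contributions are positive, so the relative errors are preserved. This gives \eqref{eq:main} and \eqref{eq:first}. Analyticity follows from Lemma~\ref{lem:IFT}.

By \eqref{eq:first}, $F_\alpha^{[-2]}\le-\cE_\star$, and equality implies $\mu^\alpha_{t,\eps}\in\mathfrak M$. Conversely, let $\mu\in\mathfrak M$ with $t=m[\mu]\in C_\alpha$. Since $Z_N[\Phi_t]\ge e^{-N^2\cE_\star-CN}$, Proposition~\ref{prop:free} forces $F_\alpha^{[-2]}(t,\eps)=-\cE_\star$ for some $\eps\in I_\alpha$. Then $\mu^\alpha_{t,\eps}$ minimises $\cE_t$, and it equals $\mu$ by \eqref{eq:coercive}. \hfill$\Box$

\medskip

The same proof applies to $\Phi+\sum_j\eta_j\Psi_j$, for finitely many smooth $\Psi_j$ and small $\eta$, if we take $p=(t,\eta)$. Convexity persists by \eqref{eq:D} and \eqref{eq:multi}, and the discarded contributions change by a factor at most $e^{C|\eta|N^2}$. So \eqref{eq:main} holds uniformly for small $\eta$, with fixed cubes and with coefficients smooth in $(t,\eps,\eta)$. The choice $\eta_j=N^{-j}$ covers interactions which themselves have an expansion in $1/N$.

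\subsection{Proof of Corollary~\ref{cor:theta}}

We can take a single cube, centred at $t_\star=m[\mu_\star]$. The function $f=-F^{[-2]}$ reaches its minimum only at $z_\star=(t_\star,\eps^\star)$. We first compute its Hessian there. Let $c_h(z)$ be the value of the effective potential of $(\Phi_t,\mu_z)$ on the $h$-th cut. Since the energy is stationary with respect to the edges ($\Lambda_G[\mu]=0$ in Section~\ref{sec:SD}), we have
\[
\dd f=K\big(t-m[\mu_z]\big)\cdot\dd t-\sum_{h=0}^gc_h\,\dd\eps_h .
\]
Differentiate at $z_\star$ in a direction $(\dot t,\dot\eps)$, and let $G$ be the derivative of $\ell_{\mathbf a(z)}$. Tested against smooth functions, the derivative of $\mu_z$ is $\nu=(\dot w+w_G)\varpi$, which has masses $\dot\eps_h$. By Lemma~\ref{lem:L}, applied to $\Phi_{t_\star}$,
\[
\dot c_h=\cL(\dot w+w_G)(x)+K\,\dot t\cdot m[\delta_x],\qquad x\in\sS_h .
\]
Integration against $\nu$ gives $\sum_h\dot c_h\dot\eps_h=-\mathcal Q[\nu]-K|m[\nu]|^2+K\dot t\cdot m[\nu]$. Therefore
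\[
\operatorname{Hess}f(\dot t,\dot\eps)=\mathcal Q[\nu]+K\big|m[\nu]-\dot t\big|^2 .
\]
This vanishes only if $\nu=0$, and then $\dot\eps=0$ and $\dot t=0$. In particular, $f(z)-\cE_\star\ge c|z-z_\star|^2$ on the whole box.

In \eqref{eq:main}, put $t=t_\star+y/N$ and $n=N\eps^\star+x$. The region $|(x,y)|>\ln N$ is negligible to all orders. In its complement, Taylor's formula writes the integrand as
\[
e^{-N^2\cE_\star+N\cS[\mu_\star]+F^{[0]}(z_\star)}\,e^{-\frac12\operatorname{Hess}f(y,x)+\nabla F^{[-1]}(z_\star)\cdot(y,x)}\Big(1+\sum_{k=1}^MN^{-k}p_k(y,x)+\mathcal R\Big).
\]
The $p_k$ are polynomials, and $|\mathcal R|$ is at most $N^{-M-1}$ times a polynomial. We remove the restriction on $(x,y)$ and integrate over $y$. This leaves $e^{-x\cdot\mathbf Tx/2+v\cdot x}$ times polynomials in $x$, where $\mathbf T$ is the Schur complement of the $y$-block of the Hessian. Summation over $x\in\Z^g-N\eps^\star$ gives the result. \hfill$\Box$

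\subsection{Proof of Theorem~\ref{thm:an}}

Fix $\alpha$. We apply Lemma~\ref{lem:laplace}, whose notation we use, to $Q=C_\alpha\times I_\alpha$, $f=-F_\alpha^{[-2]}$ and $f_1=F_\alpha^{[-1]}$. We take a common $q$ for all $\alpha$. Then
\[
-N^2f+Nf_1=-N^2\cE_\star+B_\alpha(N)+r_\alpha(N)-N^2\phi_N .
\]
Here $B_\alpha$ is a combination of $N^{j/q}$ with $1\le j\le q$, and $r_\alpha$ is a convergent power series in $N^{-1/q}$.

$(i)$ We compare the lattice sum with an integral. We claim that
\begin{equation}\label{eq:glaeser}
|\nabla_\eps\phi_N|^2\le C\phi_N\quad\text{on }Q,
\end{equation}
uniformly in $N$. Where $|\eps-\eps^\star|_\infty\ge\delta/2$, \eqref{eq:rim} gives $\phi_N\ge c$, and the claim is clear. Elsewhere, for a small fixed $s>0$, the point $\eps-s\nabla_\eps\phi_N$ is in $I_\alpha$, and
\[
0\le\phi_N(t,\eps-s\nabla_\eps\phi_N)\le\phi_N(t,\eps)-\frac s2|\nabla_\eps\phi_N|^2 .
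\]
This proves \eqref{eq:glaeser}. It follows that $N\sqrt{\phi_N}$ varies by $O(1)$ when $\eps$ moves by $O(1/N)$ in $I_\alpha$. Hence
\[
cN^{g_\alpha}\,\mathcal J_{2,1}(N)\le\sum_{n\in\Z^{g_\alpha}\cap NI_\alpha}\int_{C_\alpha}e^{-N^2\phi_N(t,n/N)}\dd t\le CN^{g_\alpha}\,\mathcal J_{1/2,1}(N).
\]
By Lemma~\ref{lem:laplace}$(iii)$, the two bounds have the same order. So the term $\alpha$ of \eqref{eq:main} lies between two positive multiples of
\[
N^{\frac\beta2N}e^{-N^2\cE_\star+B_\alpha(N)}N^{\chi_\alpha}(\ln N)^{l_\alpha},\qquad\chi_\alpha\in\gamma_\alpha+\mathbb Q .
\]
One of these finitely many expressions dominates the others for large $N$, and it defines $B$, $\chi$ and $l_0$. The value of $b_q$ follows from Lemma~\ref{lem:laplace}$(i)$ and the last assertion of Theorem~\ref{thm:main}. If $\beta=2$, then $f_1$ is constant and $B$ is linear.

$(ii)$ There is now no lattice sum. The terms with $B_\alpha\ne B$ are smaller by a factor $O(e^{-cN^{1/q}})$. In the others, we expand $e^{r_\alpha(N)}$ in powers of $N^{-1/q}$, and $\exp(\sum_{k\ge0}N^{-k}F_\alpha^{[k]})$ in powers of $1/N$. We then apply Lemma~\ref{lem:laplace}$(ii)$ to each of the resulting smooth amplitudes. The leading term is identified by $(i)$. \hfill$\Box$

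\subsection{Fluctuations of linear statistics}\label{sec:fluct}

Formula \eqref{eq:mixture} defines a joint law of $(\lambda,t)$ whose first marginal is $\PP$. We have shown that, with probability $1-O(e^{-cN})$, $t$ lies in some $C_\alpha$ and some event $\Omega_n$ occurs. Up to a relative error $O(N^{-M-1})$, the law of $(\alpha,t,n)$ is given by the normalised integrand of \eqref{eq:main}. Conditionally on $(\alpha,t,n)$, Proposition~\ref{prop:mom} applies. So, for $\varphi\in\mathcal C^\infty(\sA)$,
\begin{equation}\label{eq:fluct}
\sum_{i=1}^N\varphi(\lambda_i)=N\mu^\alpha_{t,n/N}(\varphi)+O(1)\quad\text{in probability}.
\end{equation}

We make this explicit in the simplest degenerate case. Assume Hypothesis~\ref{hyp}, with a unique minimiser $\mu_\star$ whose support is connected. Suppose that, in smooth coordinates $(u,y)\in\R\times\R^{d-1}$ centred at $t_\star$,
\begin{equation}\label{eq:quartic}
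-F^{[-2]}=\cE_\star+u^4+|y|^2 .
\end{equation}
This is the normal form of a minimum whose Hessian has corank one and whose quartic term does not vanish. Write $F^{[-1]}(u,0)=s_0+s_1u+s_2u^2+O(u^3)$. Put $\nu(\varphi)=\partial_u\mu_t(\varphi)|_{t_\star}$ and $X_N=\sum_i\varphi(\lambda_i)-N\mu_\star(\varphi)$. Differentiating $\nabla F^{[-2]}=K(m[\mu_t]-t)$ gives $m[\nu]=\partial_ut$, so $\nu\ne0$.

\begin{prop}
Assume \eqref{eq:quartic}.

$(i)$ If $s_1=0$, then $N^{-1/2}X_N$ converges in law to $\nu(\varphi)W$, where $W$ has a density proportional to $e^{-w^4+s_2w^2}$. For $\beta=2$ we always have $s_1=s_2=0$.

$(ii)$ If $s_1\ne0$, let $u_0$ be the real cube root of $s_1/4$. There are numbers $x_N=\nu(\varphi)u_0N^{2/3}+o(N^{2/3})$ such that $N^{-1/3}(X_N-x_N)$ converges in law to a centred Gaussian of variance $\nu(\varphi)^2/(12u_0^2)$.
\end{prop}

\begin{proof}
The variable $t$ concentrates at $t_\star$, so we work in a small coordinate box. The variable $Y=Ny$ enters the exponent through $-|Y|^2+\nabla_yF^{[-1]}(u,0)\cdot Y+O(|Y|^2/N)$. Hence $Y$ is tight, and \eqref{eq:fluct} gives $X_N=N\big(\mu_{(u,0)}-\mu_\star\big)(\varphi)+O(1)$. After integration over $Y$, the density of $u$ is proportional to $A_N(u)e^{\psi_N(u)}$. Here $\psi_N(u)=-N^2u^4+N(F^{[-1]}(u,0)-s_0)$, and $A_N$ converges uniformly to a positive continuous function.

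In case $(i)$, put $u=N^{-1/2}w$ and use dominated convergence. In case $(ii)$,
\[
\psi_N(N^{-1/3}w)=N^{2/3}\big(-w^4+s_1w+O(N^{-1/3}w^2)\big),
\]
so $N^{1/3}u\to u_0$ in probability. In this region $\psi_N''(u)=-12N^2u^2+O(N)$. Laplace's method at the maximum $u_N\sim u_0N^{-1/3}$ of $\psi_N$ shows that $N^{2/3}(u-u_N)$ tends to a centred Gaussian of variance $1/(12u_0^2)$. We take $x_N=N(\mu_{(u_N,0)}-\mu_\star)(\varphi)$.
\end{proof}

\subsection{Two examples}\label{sec:ex}

We check by a direct computation that the new terms in Theorem~\ref{thm:an} do occur. Let $\sA=[-3,3]$, and let $u$ and $v$ be the mean and the variance of $\mu$. For odd $k$, let $p_k$ be the Taylor polynomial of $\ln$ at $1$ of degree $k$. The function $\Delta_k=p_k-\ln$ satisfies $\Delta_k'(v)=(v-1)^k/v$, so it is positive except at $v=1$. Consider the polynomial interactions
\[
\Phi_{\rm I}=-\frac\beta4p_3(v)-u^2,\qquad\Phi_{\rm II}=-\frac\beta4p_5(v)-u^2(v-1)^2-u^6 .
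\]
For given $(u,v)$, the Coulomb energy on $\R$ is minimised only by the semicircle law, with value $\mathrm{const}-\frac\beta4\ln v$. In both cases, the unique minimiser of $\cE$ is therefore the semicircle law on $[-2,2]$. It is off-critical, because $\Phi^{(1)}[\mu_\star](x)=-\beta x^2/4$.

In the model on $\R$, write $\lambda_i=u+\sqrt v\,\xi_i$. The vector $\xi$ is independent of $(u,v)$ and has the same law as in the Gaussian ensemble, while $(u,v)$ concentrates at $(0,1)$. The restriction to $\sA$ thus has an exponentially small effect, and
\[
Z_N[\Phi]=\big(1+O(e^{-cN})\big)\,c_N\iint v^{\frac\beta4N^2+\frac12(1-\frac\beta2)N-\frac32}\,e^{N^2\Phi(u,v)}\,\dd u\,\dd v .
\]
Comparison with the Gaussian case $\Phi=-\frac\beta4(u^2+v)$ shows that $\ln c_N$ is a linear combination of $N^2$, $N\ln N$, $N$ and $\ln N$, up to $O(1)$.
\begin{itemize}
\item For $\Phi_{\rm I}$, the exponent $-\frac\beta4N^2\Delta_3(v)+\frac N2(1-\frac\beta2)\ln v$ is maximal at $(v-1)^3=(2/\beta-1)/N$. So $B(N)$ contains the term
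\[
\frac{3\beta}{16}\Big|\frac2\beta-1\Big|^{4/3}N^{2/3},
\]
which is non-zero for every $\beta\ne2$.
\item For $\Phi_{\rm II}$ and $\beta=2$, put $x=v-1$. Near the origin, the phase is comparable to $u^2x^2+u^6+x^6$. The integral is of order $N^{-1}\ln N$: the range $N^{-2/3}\le|u|\le N^{-1/3}$ contributes at the order of $\int\dd u/(N|u|)$, and the rest is $O(1/N)$. So $l_0=1$.
\end{itemize}
Both models satisfy all the assumptions of \cite{BGK} except local strict convexity. Neither has an expansion of the form obtained there.

\appendix

\section{Laplace integrals with two scales}\label{app}

We adapt the Mellin transform method of \cite{At70,Je70}, treating a root of $1/N$ as one more variable. We use three classical results.
\begin{itemize}
\item[(R1)] \emph{Puiseux expansion} \cite{BM88}. If $\vartheta$ is continuous and subanalytic on $[0,1]$, then for some integer $q_0\ge1$, $\vartheta(s^{q_0})$ is given by a convergent power series for small $s\ge0$.
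\item[(R2)] \emph{Resolution of singularities} \cite{Hi64,BM97}. Consider finitely many non-zero real-analytic functions on a connected neighbourhood of a compact box. There is a proper analytic map $\pi$ from a manifold onto a smaller neighbourhood, which is a diffeomorphism outside sets of measure zero, with the following property. Near each point, in suitable coordinates $y$, the pull-backs of these functions and the Jacobian of $\pi$ are monomials in $y$ times units, that is, non-vanishing analytic functions.
\item[(R3)] \cite[Lemma 4.7]{BM88}. If two analytic germs and their sum are all monomials times units, then one of the two germs divides the other.
\end{itemize}

\begin{lemma}\label{lem:laplace}
Let $f,f_1$ be real-analytic near a compact box $Q\subset\R^D$. Put $\vartheta(s)=\min_Q(f-sf_1)$ and $\phi_N=f-f_1/N-\vartheta(1/N)$. For $c>0$ and $A$ smooth, let $\mathcal J_{c,A}(N)=\int_QA\,e^{-cN^2\phi_N}\dd x$. There is an integer $q$, depending only on $f$, $f_1$ and $Q$, such that:
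\begin{itemize}
\item[$(i)$] $-N^2\vartheta(1/N)=-N^2\min_Qf+\sum_{j\le q}b_jN^{j/q}$, where the series converges for large $N$, and $b_q$ is the maximum of $f_1$ over the minimisers of $f$;
\item[$(ii)$] $\mathcal J_{c,A}(N)$ has an asymptotic expansion in the functions $N^{-j/q}(\ln N)^l$, with $j\ge0$ and $0\le l\le D$;
\item[$(iii)$] $\mathcal J_{c,1}(N)$ is equivalent to a positive multiple of $N^{-j_1/q}(\ln N)^{l_1}$, where $j_1$ and $l_1$ do not depend on $c$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The function $\vartheta$ is continuous, and it is subanalytic as the minimum of an analytic function over a compact box. By compactness, $\vartheta(s)=\min f-s\max_{\operatorname{argmin}f}f_1+o(s)$ as $s\downarrow0$. We conclude with (R1).

$(ii)$ We allow $N$ to be real, and put $N=s^{-q_0}$. The function $\phi(s,x)=\phi_N(x)$ extends analytically near $\{0\}\times Q$, and it is non-negative for $s\ge0$ and $x\in Q$. If $\phi\equiv0$, there is nothing to prove. Otherwise, apply (R2) to $s$, $\phi$, $\phi+s^{2q_0}$ and the affine functions defining $Q$.

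Cover $\pi^{-1}(\{0\}\times Q)$ by finitely many small charts centred at points of this set. Take a partition of unity on a neighbourhood of it, each member of which is positive at the centre of its chart. By properness, this neighbourhood contains $\pi^{-1}([0,s_*]\times Q)$ for some $s_*>0$. In each chart, the preimage of $\{s>0\}\times Q$ is a union of orthants, up to a null set. On such an orthant, we change signs and absorb a unit in one coordinate. We may then assume that $y\in\R_+^{D+1}$ and $s=y^a$, with a multi-index $a\ne0$. By (R3),
\[
N^2\phi_N=\phi/s^{2q_0}=u(y)\,y^{e}\quad\text{or}\quad u(y)\,y^{-e},
\]
where $u$ is a positive unit and $e$ is a multi-index of non-negative integers. In both cases, $\exp(-cN^2\phi_N)$ is smooth on the closed orthant.

Let $\zeta\ge0$ be a smooth cutoff, supported in $[0,s_*)$ and equal to $1$ near $0$. The Mellin transform
\[
\mathcal M(\xi)=\int_0^\infty s^\xi\,\zeta(s)\,\mathcal J_{c,A}(s^{-q_0})\,\dd s
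\]
is then a finite sum of integrals $\int_{\R_+^{D+1}}y^{a\xi+k}\,\Upsilon(y)\,\dd y$. Here $y^k$ comes from the Jacobian, and $\Upsilon$ is smooth with compact support. We integrate by parts repeatedly in the variables $y_i$ with $a_i>0$. This shows that $\mathcal M$ is meromorphic on $\mathbb C$ and decays faster than any power of $|\operatorname{Im}\xi|$ in vertical strips. Its poles have order at most $D+1$, and they lie among the rational numbers $-(k_i+j)/a_i$, $j\ge1$. Mellin inversion and a shift of the contour give an expansion in terms $s^\lambda(\ln s)^l$, where $-\lambda-1$ is a pole and $l\le D$. Since $\mathcal J_{c,A}$ is bounded, only $\lambda\ge0$ occur. We take for $q$ the product of $q_0$ and all the non-zero $a_i$.

$(iii)$ Let $A=1$. On an orthant, let $\mathcal I$ be the set of all indices in the first case above, and $\mathcal I=\{i:e_i=0\}$ in the second. For real $\xi$ in a bounded interval, the contribution of the orthant to the integral defining $\mathcal M(\xi)$ lies between two positive multiples of
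\[
\prod_{i\in\mathcal I}\int_0^1y_i^{a_i\xi+k_i}\,\dd y_i\in(0,+\infty].
\]
For the upper bound, use $\exp(-cuy^{-e})\le C_j\,y^{je}$ with $j$ large. For the lower bound, restrict to a small neighbourhood of the centre, and keep the variables outside $\mathcal I$ away from $0$. These products do not involve $c$. So neither the abscissa of convergence of $\mathcal M$ nor the order of its pole at that point depends on $c$. The abscissa is finite: $\phi_N$ is uniformly Lipschitz and vanishes somewhere in $Q$, so that $\mathcal J_{c,1}(N)\ge c'N^{-2D}$. This rightmost pole gives the leading term of $\mathcal J_{c,1}$, whose coefficient is positive because $\mathcal J_{c,1}>0$.
\end{proof}

\end{document}
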